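\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}

\title{Colouring graphs with no 5-hole and no long hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky, Scott and Seymour proved that, for every $\ell$, graphs with no hole of length five and no hole of length more than $\ell$ have chromatic number bounded in terms of their clique number $\omega$. Their bound is doubly exponential. We reduce it to $2^{O(\omega\log\omega)}$.

We deduce this from a polynomial bound: the vertex set of such a graph can be partitioned into $\omega^{O(1)}$ sets, none of which includes a maximal clique with more than one vertex. The main tool is a version, for subadditive set functions, of the comb lemma that was used to prove the Erd\H{o}s-Hajnal conjecture for $C_5$.
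\end{abstract}

\section{Introduction}

A {\em hole} in a graph $G$ is an induced cycle of length at least four, and a {\em $k$-hole} is a hole of length $k$. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of $G$. Gy\'arf\'as~\cite{gyarfas} conjectured that $\chi$ is bounded by a function of $\omega$ for graphs with no odd hole, for graphs with no long hole, and for graphs with no long odd hole. All three conjectures are now theorems~\cite{oddholes,longholes,longodd}, but the functions obtained are very large. Even for odd holes, the bound of~\cite{oddholes} is $2^{2^{\omega+2}}$.

Before the conjecture about long holes was proved in full, Chudnovsky, Scott and Seymour~\cite{three} proved the following case of it.

\begin{thm}\label{old}
For every integer $\ell$ there is a function $f$ such that $\chi(G)\le f(\omega(G))$ for every graph $G$ with no $5$-hole and no hole of length more than $\ell$.
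\end{thm}

Their function $f$ is doubly exponential. For graphs in which every hole has length four, Scott and Seymour~\cite{survey} report a better bound:

\begin{thm}\label{short}
If every hole of $G$ has length four, then $\chi(G)\le 10^{20}2^{\omega(G)^2}$.
\end{thm}

They ask whether a singly exponential bound holds (see also~\cite{he}). We know of no published improvement to the doubly exponential bound in \ref{old} when holes of length six or more are allowed. In this paper we give, for every $\ell$, a bound of smaller order than that of \ref{short}.

\begin{thm}\label{main}
Let $\ell\ge 4$ be an integer and let $d=\lceil\log(4\ell)\rceil$. If $G$ is a non-null graph with no $5$-hole and no hole of length more than $\ell$, and $\omega=\omega(G)$, then
$$\chi(G)\le (4\ell^2)^{\omega-1}(\omega!)^d.$$
\end{thm}

For fixed $\ell$ this is $2^{O(\omega\log\omega)}$. It falls short of a singly exponential bound by a factor of $\log\omega$ in the exponent, and we have not been able to remove that factor. Nor can we dispense with the assumption about $5$-holes.

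One way to obtain such bounds is to partition the vertex set into few sets of smaller clique number. Ho\`ang and McDiarmid~\cite{hm} conjectured that two sets suffice for graphs with no odd hole, and this is open even when all holes have length four. We will show that in our class polynomially many sets suffice. Indeed, we can split all the maximal cliques, and not only the largest ones.

\begin{thm}\label{cliquecol}
Let $\ell\ge 4$ be an integer and let $d=\lceil\log(4\ell)\rceil$. If $G$ has no $5$-hole and no hole of length more than $\ell$, then $V(G)$ can be partitioned into at most $4\ell^2\omega(G)^d$ sets, none of which includes a maximal clique of $G$ with more than one vertex.
\end{thm}

The least number of sets in such a partition is called the {\em clique chromatic number}. Some dependence on $\omega(G)$ is necessary in \ref{cliquecol}. Charbit, Penev, Thomass\'e and Trotignon~\cite{cptt} constructed graphs of arbitrarily large clique chromatic number by gluing cobipartite graphs along cliques, and in such graphs every hole has length four.

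The main idea comes from the proof by Chudnovsky, Scott, Seymour and Spirkl~\cite{c5} that $C_5$ has the Erd\H{o}s-Hajnal property. That proof strengthens a lemma of Tomon~\cite{tomon} (see also Pach and Tomon~\cite{pach}) to find a ``comb'', with $t$ blocks that each have size proportional to $t^{-2}$. The absence of $5$-holes forces the blocks to be pairwise anticomplete, and this is impossible in a minimal counterexample, whatever the value of $t$.

We follow the same three steps, in the complement graph, but with a different notion of size. We apply them inside the neighbourhood of a vertex $v$, and the size of a set of neighbours of $v$ is the number of colours needed for the vertices that it dominates at distance two from $v$. This is subadditive but not additive, so the counting proof of the comb lemma is not available, and we give another. Nguyen~\cite{nguyen} has also used complete blockades, measured by chromatic number, in his work on $P_5$-free graphs. Our other ingredients are Gy\'arf\'as' path argument~\cite{gyarfas} and the reduction to balls of radius two, which we take from~\cite{survey}.

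The paper is organized as follows. Section 2 contains the comb lemma, and section 3 the path argument. In section 4 we combine them to handle the vertices at distance two from a given vertex, and in section 5 we deduce \ref{cliquecol} and \ref{main}.

Graphs are finite and simple, and logarithms are to base two. For $X\subseteq V(G)$, we write $G[X]$ for the subgraph induced on $X$, and $\omega(X)$ for $\omega(G[X])$. We call $X$ {\em connected} if $G[X]$ is non-null and connected, and the {\em components} of $X$ are the vertex sets of the components of $G[X]$. The set of neighbours of $v$ is $N(v)$, and $N^2(v)$ is the set of vertices at distance exactly two from $v$. Disjoint sets $X,Y$ are {\em complete} if all edges between them are present, and {\em anticomplete} if none are; we use the same words when one of the sets is a single vertex.

\section{A comb lemma for submeasures}

A {\em submeasure} on a finite set $A$ is a function $\phi$ from the subsets of $A$ to the nonnegative reals such that $\phi(\emptyset)=0$ and
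$$\phi(X)\le \phi(X\cup Y)\le \phi(X)+\phi(Y)$$
for all $X,Y\subseteq A$. The structure found in the next result is, in the complement graph, a comb in the sense of~\cite{c5}.

\begin{thm}\label{comb}
Let $A,Q$ be disjoint sets of vertices of a graph $G$, with $Q\ne\emptyset$, such that no vertex of $A$ is complete to $Q$. Let $\phi$ be a submeasure on $A$, and let $\gamma_2,\gamma_3,\ldots$ be nonnegative reals with finite sum $\Gamma$. Suppose that $\phi(N(x)\cap A)>\Gamma$ for every $x\in Q$. Then for some $t\ge 2$ there are distinct $x_1,\ldots,x_t\in Q$ and pairwise disjoint sets $P_1,\ldots,P_t\subseteq A$ such that, for $1\le i\le t$:
\begin{itemize}
\item $\phi(P_i)>\gamma_t$; and
\item $x_i$ is anticomplete to $P_i$, and complete to $P_j$ for all $j\ne i$.
\end{itemize}
\end{thm}
\Proof
For $F\subseteq Q$, let $C(F)$ be the set of vertices in $A$ that are complete to $F$. Choose a nonempty set $F\subseteq Q$, minimal such that
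$$\phi(C(F))\le \sum_{s>|F|}\gamma_s.$$
This is possible because $C(Q)=\emptyset$. Let $F=\{x_1,\ldots,x_t\}$. Then $t\ge 2$, since $\phi(C(\{x\}))>\Gamma$ for each $x\in Q$.

For $1\le i\le t$, let $P_i=C(F\setminus\{x_i\})\setminus C(F)$. These sets satisfy the second bullet, and so they are pairwise disjoint. By subadditivity and the minimality of $F$,
$$\phi(P_i)\ge \phi(C(F\setminus\{x_i\}))-\phi(C(F))>\sum_{s\ge t}\gamma_s-\sum_{s>t}\gamma_s=\gamma_t.$$
This proves \ref{comb}.~\bbox

The following is the only place where we use that there is no $5$-hole. It is the complement of an observation in~\cite{c5}.

\begin{thm}\label{complete}
In the situation of \ref{comb}, suppose also that $G$ has no $5$-hole, that $Q$ is a clique, and that some vertex $v\notin A\cup Q$ is complete to $A$ and anticomplete to $Q$. Then $P_1,\ldots,P_t$ are pairwise complete. In particular, $\omega(P_i)\le \omega(A)/t$ for some $i$.
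\end{thm}
\Proof
Let $i\ne j$, and suppose that $p_i\in P_i$ and $p_j\in P_j$ are nonadjacent. Then $v,p_i,x_j,x_i,p_j$ are the vertices of a $5$-hole in order, a contradiction. Thus the sets are pairwise complete, and so $\omega(P_1)+\cdots+\omega(P_t)\le\omega(A)$. This proves \ref{complete}.~\bbox

\section{Growing a path}

Let $G$ be a graph with no isolated vertex. We say that $X\subseteq V(G)$ is {\em good} if it includes no maximal clique of $G$. Every subset of a good set is good, and so is every set with one vertex. For $X\subseteq V(G)$, let $\nu(X)$ be the least number of good sets with union $X$. We stress that maximality always refers to $G$, and not to $G[X]$. We will use three properties of $\nu$:
\begin{itemize}
\item $\nu$ is a submeasure on $V(G)$.
\item $\nu(N(v))\le 1$ for every vertex $v$, because every clique in $N(v)$ can be extended by $v$.
\item If $X\ne\emptyset$, then $\nu(X)$ is the maximum of $\nu(Y)$ over the components $Y$ of $X$, because a union of pairwise anticomplete good sets is good.
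\end{itemize}

A {\em rooted cover} in $G$ is a triple $(R,A,B)$ of pairwise disjoint subsets of $V(G)$ such that:
\begin{itemize}
\item $R$ is connected, and anticomplete to $B$;
\item every vertex in $A$ has a neighbour in $R$; and
\item every vertex in $B$ has a neighbour in $A$.
\end{itemize}
For $x\in B$, the {\em shadow} of $x$ is the set of all $z\in B$ such that some vertex of $A$ is adjacent to both $x$ and $z$. Gy\'arf\'as' path argument shows that if there is no long hole, then some shadow accounts for a constant fraction of $\nu(B)$.

\begin{thm}\label{path}
Let $\ell\ge 4$, and let $G$ be a graph with no isolated vertex and no hole of length more than $\ell$. Let $(R,A,B)$ be a rooted cover in $G$, and let $\lambda\ge 0$ be such that $\nu(S)\le\lambda$ for every shadow $S$. Then
$$\nu(B)\le(\ell-2)(\lambda+1).$$
\end{thm}
\Proof
Let $r=\ell-2$, and suppose that $\nu(B)>r(\lambda+1)$. Let $X_0$ be a component of $B$ with $\nu(X_0)=\nu(B)$, and choose $x_0\in A$ with a neighbour in $X_0$.
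\\
\\
(1) {\em There are vertices $x_1,\ldots,x_r$ and connected sets $X_0\supseteq X_1\supseteq\cdots\supseteq X_r$ such that for $1\le i\le r$: $x_i\in X_{i-1}\setminus X_i$; $x_i$ is adjacent to $x_{i-1}$ and has a neighbour in $X_i$; $x_{i-1}$ has no neighbour in $X_i$; and $\nu(X_i)\ge\nu(B)-i$.}
\\
\\
Suppose that $x_{i-1}$ and $X_{i-1}$ have been chosen. Since $\nu(N(x_{i-1}))\le 1$,
$$\nu(X_{i-1}\setminus N(x_{i-1}))\ge \nu(B)-i>0,$$
and so some component $X_i$ of $X_{i-1}\setminus N(x_{i-1})$ satisfies $\nu(X_i)\ge\nu(B)-i$. Now $X_i\ne X_{i-1}$, because $x_{i-1}$ has a neighbour in $X_{i-1}$. Since $X_{i-1}$ is connected, some $x_i\in X_{i-1}\setminus X_i$ has a neighbour in $X_i$. As $X_i$ is a component of $X_{i-1}\setminus N(x_{i-1})$, it follows that $x_i$ is adjacent to $x_{i-1}$. This proves (1).

\bigskip

If $j\ge i+2$, then $x_j\in X_{i+1}$, and so $x_i,x_j$ are nonadjacent. Thus $x_0,\ldots,x_r$ are the vertices of an induced path in order, and $x_r$ is the only one of them with a neighbour in $X_r$.

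Since $\nu(X_r)>r\lambda$, some $z\in X_r$ belongs to none of the shadows of $x_1,\ldots,x_r$. Let $a\in A$ be adjacent to $z$. Then $a$ is nonadjacent to $x_1,\ldots,x_r$; and $a\ne x_0$, since $x_0$ has no neighbour in $X_r$. Choose an induced path between $x_r$ and $a$ with interior in $X_r$; it has length at least two. Appending it to the path $x_0,\ldots,x_r$ gives a path $P$ between $x_0$ and $a$, of length at least $r+2=\ell$, with interior in $B$. The only possible chord of $P$ is $x_0a$.

If $x_0,a$ are adjacent, then adding this edge to $P$ gives a hole of length more than $\ell$. If not, then there is an induced path between $x_0$ and $a$ with interior in $R$. Since $R$ is anticomplete to $B$, its union with $P$ is a hole of length more than $\ell$. In each case we have a contradiction. This proves \ref{path}.~\bbox

\section{The second neighbourhood}

Now we come to the main step. Suppose that $A\subseteq N(v)$, and we wish to partition the set of vertices of $N^2(v)$ with a neighbour in $A$ into good sets. By \ref{path}, the only difficulty comes from vertices with large shadows. We will show that when $A$ is a minimal counterexample, all such vertices together form one good set, because a maximal clique among them would yield a comb.

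\begin{thm}\label{second}
Let $\ell\ge 4$ and $d=\lceil\log(4\ell)\rceil$. Let $G$ be a graph with no isolated vertex, no $5$-hole, and no hole of length more than $\ell$. Let $v\in V(G)$, and for $A\subseteq N(v)$ let $B(A)$ be the set of vertices in $N^2(v)$ with a neighbour in $A$. Then
$$\nu(B(A))\le 2\ell\,\omega(A)^d$$
for every $A\subseteq N(v)$. In particular, $\nu(N^2(v))\le 2\ell(\omega(G)-1)^d$.
\end{thm}
\Proof
Define $\phi(A)=\nu(B(A))$ for $A\subseteq N(v)$. Since $B(A\cup A')=B(A)\cup B(A')$, it follows that $\phi$ is a submeasure on $N(v)$. Suppose that the result is false, and choose $A\subseteq N(v)$ minimal with $\phi(A)>2\ell\,\omega(A)^d$. Then $A\ne\emptyset$. Write $\Phi=\phi(A)$ and $k=\omega(A)$; thus
$$\Phi>2\ell k^d\ge 2\ell.$$
Let $\delta=\sum_{t\ge 2}t^{-d}$. Since $d\ge 4$ and $2^d\ge 4\ell$,
$$\delta\le 2^{-d}+\int_2^\infty t^{-d}\,dt=2^{-d}\left(1+\frac{2}{d-1}\right)\le 2^{1-d}\le\frac{1}{2\ell}.$$
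Let $H$ be the set of all $x\in B(A)$ with $\phi(N(x)\cap A)>\delta\Phi$.
\\
\\
(1) {\em $H$ is good.}
\\
\\
Suppose that $Q\subseteq H$ is a maximal clique of $G$. Then no vertex of $A$ is complete to $Q$. Apply \ref{comb} to $A$, $Q$ and $\phi$, with $\gamma_t=\Phi t^{-d}$ for $t\ge 2$, so that $\Gamma=\delta\Phi$. We obtain $t\ge 2$ and sets $P_1,\ldots,P_t\subseteq A$ with $\phi(P_i)>\Phi t^{-d}$ for each $i$.

The vertex $v$ is complete to $A$ and anticomplete to $Q$, so by \ref{complete} there exists $i$ with $\omega(P_i)\le k/t$. In particular $P_i\ne A$, and the minimality of $A$ gives
$$\phi(P_i)\le 2\ell(k/t)^d<\Phi t^{-d},$$
a contradiction. This proves (1).
\\
\\
(2) {\em $\nu(B(A)\setminus H)\le(\ell-2)(\delta\Phi+1)$.}
\\
\\
The triple $(\{v\},A,B(A)\setminus H)$ is a rooted cover. If $x\in B(A)\setminus H$, then the shadow $S$ of $x$ is a subset of $B(N(x)\cap A)$, and so
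$$\nu(S)\le\phi(N(x)\cap A)\le\delta\Phi.$$
Thus (2) follows from \ref{path}.

\bigskip

From (1) and (2),
$$\Phi\le 1+(\ell-2)(\delta\Phi+1)\le \ell-1+\Phi/2,$$
and so $\Phi<2\ell$, a contradiction. This proves the first assertion. The second follows by taking $A=N(v)$, since $\omega(N(v))\le\omega(G)-1$. This proves \ref{second}.~\bbox

\section{Completing the proof}

Every shadow lies within distance two of a vertex, and so a second application of \ref{path} extends \ref{second} to the whole graph. We restate \ref{cliquecol}:

\begin{thm}\label{cliquecol2}
Let $\ell\ge 4$ be an integer and let $d=\lceil\log(4\ell)\rceil$. If $G$ has no $5$-hole and no hole of length more than $\ell$, then $V(G)$ can be partitioned into at most $4\ell^2\omega(G)^d$ sets, none of which includes a maximal clique of $G$ with more than one vertex.
\end{thm}
\Proof
We may treat the components of $G$ separately, and so we may assume that $G$ is connected and has at least two vertices. Let $\omega=\omega(G)$. We must show that $\nu(V(G))\le 4\ell^2\omega^d$. Choose a vertex $v$, and for $i\ge 0$ let $L_i$ be the set of vertices at distance exactly $i$ from $v$.
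\\
\\
(1) {\em $\nu(L_i)\le 2\ell^2\omega^d$ for all $i\ge 0$.}
\\
\\
The sets $L_0$ and $L_1$ are good, so we may assume that $i\ge 2$ and $L_i\ne\emptyset$. Then $(L_0\cup\cdots\cup L_{i-2},L_{i-1},L_i)$ is a rooted cover. For $x\in L_i$, the shadow $S$ of $x$ is a subset of $\{x\}\cup N(x)\cup N^2(x)$, and so $\nu(S)\le 2+2\ell(\omega-1)^d$ by \ref{second}. Hence, by \ref{path},
$$\nu(L_i)\le(\ell-2)\left(3+2\ell(\omega-1)^d\right)\le 2\ell^2\left(1+(\omega-1)^d\right)\le 2\ell^2\omega^d.$$
This proves (1).

\bigskip

The sets $L_0,L_2,L_4,\ldots$ are pairwise anticomplete, so by (1) their union can be partitioned into at most $2\ell^2\omega^d$ good sets. The same holds for $L_1,L_3,L_5,\ldots$. This proves \ref{cliquecol2}.~\bbox

Finally we deduce \ref{main}, which we restate:

\begin{thm}\label{main2}
Let $\ell\ge 4$ be an integer and let $d=\lceil\log(4\ell)\rceil$. If $G$ is a non-null graph with no $5$-hole and no hole of length more than $\ell$, and $\omega=\omega(G)$, then $\chi(G)\le (4\ell^2)^{\omega-1}(\omega!)^d$.
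\end{thm}
\Proof
Let $f(\omega)=(4\ell^2)^{\omega-1}(\omega!)^d$; this function is increasing, and $f(1)=1$. We use induction on $\omega$, and may assume that $\omega\ge 2$. Every clique with $\omega$ vertices is maximal. So by \ref{cliquecol2}, $V(G)$ is the union of at most $4\ell^2\omega^d$ nonempty sets, each with clique number at most $\omega-1$. By the inductive hypothesis, each of them induces a subgraph with chromatic number at most $f(\omega-1)$. Therefore
$$\chi(G)\le 4\ell^2\omega^d f(\omega-1)=f(\omega).$$
This proves \ref{main2}.~\bbox

\end{document}
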